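# All-order effective action and width of the Tkachenko mode from the coset construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coset construction describes the Tkachenko mode of a superfluid vortex lattice by one scalar field. Its inverse Higgs constraints have so far been solved iteratively, and the action has been worked out to cubic order. We solve the constraints exactly, using as a coordinate the midpoint between the actual and the reference position of a vortex. This gives the action in closed form to all orders in the field. We show that the theory at finite boson mass is equivalent to the lowest Landau level theory at every order of the derivative expansion, count the independent leading vertices, and obtain the complete next-to-next-to-leading-order action. For the weakly interacting gas in the lowest Landau level we compute all of its coefficients. The zero-temperature width of a mode of frequency $\omega$ is isotropic and equals $\Gamma\simeq1.12\,\omega^3/(\nu\mu^2)$ at filling factor $\nu$ and chemical potential $\mu$. An independent Bogoliubov calculation confirms this result and resolves the conflict between effective field theory and an earlier microscopic prediction $\Gamma\propto\omega$.

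## I. Introduction

A two-dimensional condensate that rotates at the frequency of its harmonic trap fills uniformly with a triangular crystal of quantized vortices. The shear waves of this crystal were predicted by Tkachenko [1] and observed in cold atoms [2], also close to the lowest Landau level (LLL) regime [3]. In a compressible superfluid they disperse quadratically [4,5]. They are the only gapless excitations, even though particle number, translations and rotations are all spontaneously broken [6].

Effective field theories of this mode were developed in Refs. [6–8]. Du, Moroz, Nguyen and Son [9] cast the nonlinear LLL theory as a noncommutative field theory. They showed that the Lagrangian is a function of a covariant time derivative and a traceless strain, both given by infinite series, and they listed the cubic vertices. Głódkowski, Moroz, Peña-Benítez and Surówka [10] (see also [11]) derived the theory at finite boson mass from the coset construction. By iterating the inverse Higgs constraints they reached next-to-leading order, and found that the mass plays no role up to that order.

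The values of the cubic couplings have remained unknown, and their main consequence is disputed. Power counting gives a width $\Gamma\propto\omega^3$ [9], whereas the microscopic calculation of Matveenko and Shlyapnikov gives $\Gamma\propto\omega$ [12]. Reference [9] left this conflict open, and the microscopic derivation of the effective theory in Ref. [13] did not compute the width.

In this work we remove the truncation of Ref. [10] and settle the conflict. Our main results are the following.

1. The constraints have an exact solution, which leads to the closed-form action (18).
2. The finite-mass theory and the LLL theory are related by a local field redefinition to all orders.
3. The complete action through next-to-next-to-leading order is given by Eqs. (22)–(24). For the weakly interacting LLL gas it contains no free parameters.
4. The widths at zero and low temperature are given by Eqs. (33)–(35). The amplitude behind them is verified microscopically.

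Section II recalls the coset data, and Sec. III solves the constraints. We construct the action in Sec. IV, compute the widths in Sec. V, and compare with earlier work in Sec. VI. The Appendix contains the Bogoliubov calculation.

## II. Coset construction for vortex crystals

### A. Maurer–Cartan form

We set $\hbar=1$ and take the following input from Ref. [10]. Bosons of mass $m$ rotate at the trap frequency $\Omega$, and $\Theta=1/(2m\Omega)$ is the squared magnetic length. The continuous symmetries are time translations $H$, magnetic translations $P_a$, magnetic boosts $B_a$, rotations $L$, particle number $N$, and internal translations $T_a$ of the comoving vortex coordinates $X^a=x^a+u^a$. The ground state preserves $H+\mu N$, $P_a+T_a$ and a sixfold rotation group $C_6$.

The Goldstone fields of $T_a$, $B_a$, $N$ and $L$ are $u^a$, $v^a$, $\varphi$ and $\gamma$. With $R_{ab}=\delta_{ab}\cos\gamma-\epsilon_{ab}\sin\gamma$, the Maurer–Cartan form has the components

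$$
\begin{aligned}
\omega_H&=dt, & \omega_P^a&=(dx^b-v^bdt)R_{ba}, & \omega_T^a&=dX^a-\omega_P^a,\\
\omega_L&=d\gamma, & \omega_B^a&=(dv^b+2\Omega\epsilon_{bd}v^ddt)R_{ba}, & \omega_N&=\alpha-mv^adx^a+\tfrac m2v^2dt,
\end{aligned}\tag{1}
$$

where

$$
\alpha=d\varphi+\Theta^{-1}\epsilon_{ab}\left(dx^a+\tfrac12du^a\right)u^b .\tag{2}
$$

The invariant measure is $dt\,d^2x$, and the frame dual to $(\omega_H,\omega_P^a)$ is

$$
\nabla_0=\frac{\partial}{\partial t}\Big|_x+v^a\frac{\partial}{\partial x^a},\qquad \nabla_a=R_{ba}\frac{\partial}{\partial x^b}.\tag{3}
$$

The field $\varphi$ is the smooth part of the condensate phase. The local chemical potential is therefore $\mu-D_0\varphi$, where $D_0\varphi=\omega_N(\nabla_0)$.

Three inverse Higgs constraints remove the boost Goldstone, the rotational Goldstone and the gapped Kohn mode:

$$
\nabla_0X^a=0,\qquad \epsilon_{ab}\nabla_aX^b=0,\qquad \omega_N\big|_{t=\rm const}=0.\tag{4}
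$$

We write $\mathcal G$ for the group generated by $H,P_a,T_a,N,L$, with boosts omitted. It leaves $dt$, $dX^a$, $v^adx^a$ and $v^2$ invariant, and hence also $\alpha$.

### B. Derivative expansion

We use the counting of Ref. [10], in which $\partial_a\sim\epsilon$, $\partial_t\sim\epsilon^2$ and $\varphi\sim\epsilon^{-1}$. The leading action is of order $\epsilon^2$. "To all orders" always refers to formal series in $\epsilon$. As in Ref. [10], we consider configurations without defects and Lagrangian densities that are themselves invariant. The symbol $\simeq$ between Lagrangians denotes equality up to total derivatives.

## III. Exact resolution of the inverse Higgs constraints

We begin with the LLL limit, $m\to0$ at fixed $\Theta$, where $\omega_N=\alpha$. The mass is restored in Sec. III E.

### A. Kohn mode

Introduce the midpoint of the spatial and comoving coordinates. Equation (2) becomes

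$$
\alpha=d\varphi+\Theta^{-1}\epsilon_{ab}\,u^b\,dy^a,\qquad y^a=\tfrac12(x^a+X^a).\tag{5}
$$

From now on $\varphi$ is regarded as a function of $(t,y)$. Thus $\partial_a=\partial/\partial y^a$, $\partial^2=\partial_a\partial_a$, and a dot is a time derivative at fixed $y$. The last constraint in (4) is then linear, and

$$
\boxed{\,u^a=\Theta\,\epsilon_{ab}\partial_b\varphi,\qquad D_0\varphi=\dot\varphi\,}\tag{6}
$$

holds without corrections. In other words, $\varphi$ is Poincaré's generating function [14] of the area-preserving map $x\mapsto X$. Expanding (6) around $y=x$ gives $u^a=\Theta\tilde\partial_a\varphi+\frac{\Theta^2}{2}\tilde\partial_b\varphi\,\partial_b\tilde\partial_a\varphi+\dots$, with $\tilde\partial_a=\epsilon_{ab}\partial_b$. This is the iterative solution of Ref. [10].

Translations now act linearly. Equal shifts of $x$ and $X$ translate $y$. Opposite shifts leave $y$ fixed and add a constant to $u$, so they add a linear function of $y$ to $\varphi$. The noncommutative dipole symmetry of Ref. [9] has become an ordinary dipole symmetry.

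### B. Rotational Goldstone

Let $z=y^1+iy^2$, $w=x^1+ix^2$ and $W=X^1+iX^2$, and define

$$
h=\Theta\,\partial_z\partial_{\bar z}\varphi,\qquad s=\Theta\,\partial_{\bar z}^2\varphi,\qquad J=1+h^2-|s|^2,\qquad Q=(1+ih)^2+|s|^2 .\tag{7}
$$

Here $h$ is real, $J=1+\frac{\Theta^2}{4}\det(\partial_a\partial_b\varphi)$, and $|Q|^2=J^2+4|s|^2$. Equation (6) says that $w=z+i\Theta\partial_{\bar z}\varphi$ and $W=2z-w$. At fixed time,

$$
dw=(1+ih)\,dz+is\,d\bar z,\qquad dz=\frac{(1-ih)\,dw-is\,d\bar w}{J}.\tag{8}
$$

Hence $d^2x=J\,d^2y$, and $y$ is a good coordinate near equilibrium, where $J>0$. It follows that

$$
dW=2\,dz-dw=\frac{\bar Q\,dw-2is\,d\bar w}{J}.\tag{9}
$$

At fixed time the complex coframe is $e=\omega_P^1+i\omega_P^2=e^{-i\gamma}dw$. The second constraint in (4) requires the linear map $e\mapsto dW$ to be symmetric, which means that the coefficient of $e$ in $dW$ is real. We obtain

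$$
\boxed{\,\gamma=\arg Q,\qquad \sigma\equiv\frac{2is}{(1+ih)^2+|s|^2}\,}\tag{10}
$$

and

$$
dW=\frac{e-\sigma\bar e}{\sqrt{1-|\sigma|^2}},\qquad e=\frac{dW+\sigma\,d\bar W}{\sqrt{1-|\sigma|^2}}.\tag{11}
$$

The whole nonlinear strain is thus encoded in the invariant $\sigma$, which is a rational function of the second derivatives of $\varphi$. Factorizing $Q$ gives $\gamma=\arctan(h+|s|)+\arctan(h-|s|)$, an expression known in geometry as the Lagrangian angle [15].

### C. Boost Goldstone

From (2) one finds $d\alpha=\Theta^{-1}(dx^1\wedge dx^2-dX^1\wedge dX^2)$, while (6) gives $d\alpha=d\dot\varphi\wedge dt$. We contract both expressions with $\nabla_0$, which annihilates $X^a$. The spatial components give

$$
v^a=-\Theta\,\epsilon_{ab}\frac{\partial\dot\varphi}{\partial x^b}.\tag{12}
$$

Along a vortex trajectory the midpoint moves with velocity $v/2$. Together with (8), this puts the frame (3) in closed form:

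$$
\nabla_0=\partial_t+\tfrac12v^a\partial_a,\qquad \nabla\equiv\tfrac12(\nabla_1-i\nabla_2)=\frac{Q}{|Q|}\,\frac{(1-ih)\partial_z+i\bar s\,\partial_{\bar z}}{J}.\tag{13}
$$

### D. Complete set of invariants

We now show that every local $\mathcal G$-invariant is a series in

$$
\nabla_0^j\nabla^k\bar\nabla^l\dot\varphi,\qquad \nabla^k\bar\nabla^l\sigma,\qquad \nabla^k\bar\sigma,\qquad\nabla^k\bar\nabla\bar\sigma\qquad (j,k,l\ge0).\tag{14}
$$

Each entry of (14) is a nonzero multiple of one derivative $\partial_t^{j'}\partial_z^{k'}\partial_{\bar z}^{l'}\varphi$, plus terms of higher order in $\epsilon$. Every such derivative occurs exactly once, except for $\varphi$, $\partial_z\varphi$, $\partial_{\bar z}\varphi$ and $\partial_z\partial_{\bar z}\varphi$. The last of these is the leading term of $\gamma=2h+\dots$. These relations can be inverted order by order, so $\gamma$ and (14) serve as coordinates on the derivatives of positive order in $\epsilon$.

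An invariant cannot depend on $t$, $y$, $\varphi$ or $\partial_a\varphi$, because of translations, $U(1)$ shifts and dipole shifts. It is therefore a series in $\gamma$ and (14). A rotation shifts $\gamma$ by a constant and leaves (14) unchanged, so $\gamma$ drops out as well.

### E. Beyond the lowest Landau level

At finite mass the last constraint in (4) reads $\alpha|_t=mv^adx^a$. To relate it to $\alpha|_t=0$, we multiply the coset element from the right by $e^{\xi^aT_a}$ with a local parameter $\xi^a$. At fixed $(t,x)$ this gives

$$
u'^a=u^a+\xi^a,\qquad \varphi'=\varphi+\frac{1}{2\Theta}\epsilon_{ab}u^a\xi^b,\tag{15}
$$

and substitution into (2) yields

$$
\alpha'=\alpha+\Theta^{-1}\epsilon_{ab}\left(dX^a+\tfrac12d\xi^a\right)\xi^b .\tag{16}
$$

If $(u,\varphi)$ obeys the finite-mass constraint, then $(u',\varphi')$ obeys the LLL constraint precisely when

$$
\epsilon_{ab}\xi^b=-m\Theta\,v^d\frac{\partial x^d}{\partial X^a}-\frac12\epsilon_{db}\,\xi^b\frac{\partial\xi^d}{\partial X^a}.\tag{17}
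$$

Since $v=O(\epsilon^2)$, iteration gives a unique local series $\xi=O(\epsilon^2)$. Equation (17) is built from $\mathcal G$-invariant forms, so $\xi^a$ is invariant under $\mathcal G$ and is a vector under $C_6$. The map (15) therefore commutes with both groups.

Conversely, start from an LLL configuration and require $\alpha'|_t=mv'^adx^a$, where $v'$ is the velocity of $X+\xi$. This is solved by the same iteration, because $v'-v$ is of higher order than $\xi$. The transformation with parameter $-\xi$ undoes the one with $\xi$, so by uniqueness the two maps are inverse to each other.

Under this correspondence the measure $dt\,d^2x$ is unchanged. Every covariant structure of the finite-mass theory becomes a local $\mathcal G$-invariant of the LLL theory, and hence a series in (14).

It remains to show that every such series arises in this way. Form the list (14) from the finite-mass versions of $D_0\varphi$, the strain and the frame, all of which are boost invariant. Their leading terms are unchanged: $D_0\varphi$ differs from its LLL value at order $\epsilon^4$, the strain at order $\epsilon^3$, and the frame at relative order $\epsilon^3$. The two lists can thus be expressed through each other order by order.

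We conclude that **the finite-mass and LLL coset constructions give the same set of actions, to all orders, up to a local field redefinition**. Magnetic boosts fix the Kohn frequency, but they place no further restriction on the gapless action.

## IV. Effective field theory of the Tkachenko mode

### A. Action to all orders

By Sec. III, the most general action at any mass is

$$
\boxed{\,S=\int dt\,d^2y\,\left(1+h^2-|s|^2\right)\left[\mathcal P\!\left(\mu-\dot\varphi,\ \frac{2is}{(1+ih)^2+|s|^2}\right)+\mathcal L_\nabla\right]}\tag{18}
$$

Here $\mathcal L_\nabla$ collects the $C_6$-invariant products of (14) that contain at least one frame derivative. It vanishes on homogeneous configurations. As for an ordinary superfluid [16], $\mathcal P(\mu,\sigma)$ is then the pressure, that is, minus the grand potential density of the uniformly strained crystal.

Count each time derivative twice. Every term of $J$, $\dot\varphi$ and $\sigma$ then has exactly two derivatives per field. Spatial frame derivatives come in pairs, because $C_6$ contains the rotation by $\pi$. The $n$-field vertex from $\mathcal P$ therefore has $2n$ derivatives, and those from $\mathcal L_\nabla$ have at least $2n+2$. The equation of state thus fixes the leading vertex for any number of fields.

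The generator of $C_6$ acts as $\sigma\to e^{2\pi i/3}\sigma$. We take the first axis along a lattice vector. Following Ref. [9], we also impose the product of reflection and time reversal, $(t,y^2,\varphi)\to(-t,-y^2,-\varphi)$, which sends $\sigma\to\bar\sigma$. Then $\mathcal P$ depends on $\sigma$ only through $|\sigma|^2$ and ${\rm Re}\,\sigma^3$:

$$
\mathcal P=P(\mu)-2G(\mu)|\sigma|^2-K(\mu)\,{\rm Re}\,\sigma^3-M(\mu)|\sigma|^4+O(\sigma^5).\tag{19}
$$

The function $G$ is the shear modulus. With primes denoting $d/d\mu$, the density is $n_0=P'$ and the compressibility is $\chi=P''$.

### B. Independent couplings

The terms $J$ and $J\dot\varphi$ are total derivatives. For $J$ this is because it is a Jacobian. For $J\dot\varphi$, recall that the cofactor matrix of $\partial_a\partial_b\varphi$ is divergence free, so that $\delta\int\varphi\det(\partial\partial\varphi)=3\int\delta\varphi\,\det(\partial\partial\varphi)$. Setting $\delta\varphi=\dot\varphi$ gives

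$$
\int d^2y\,\dot\varphi\left[(\partial^2\varphi)^2-(\partial_a\partial_b\varphi)^2\right]=2\int d^2y\,\dot\varphi\det(\partial\partial\varphi)=\frac23\frac{d}{dt}\int d^2y\,\varphi\det(\partial\partial\varphi).\tag{20}
$$

No other combination of terms in $J\mathcal P$ is a total derivative. If one were, its part of lowest degree $n\ge2$ would be a polynomial $F(\dot\varphi,s,\bar s)$ that is itself a total derivative. The second variation of $\int F$ about constant $\dot\varphi$ and $s$ would then vanish. For a plane wave with complex momentum $k=k_x+ik_y$, it is proportional to

$$
F_{\dot\varphi\dot\varphi}\,\omega^2+\tfrac{\Theta^2}{16}\left(F_{ss}k^4+2F_{s\bar s}|k|^4+F_{\bar s\bar s}\bar k^4\right).
$$

All four coefficients must vanish. This leaves only $F=\dot\varphi\,{\rm Re}(as)$ with constant $a$, which $C_6$ forbids.

The independent $n$-field vertices with $2n$ derivatives are therefore labelled by the monomials $\dot\varphi^{\,i}|\sigma|^{2j}({\rm Re}\,\sigma^3)^l$ with $i+2j+3l=n$. Their number is the integer nearest to $(n+3)^2/12$, namely $2,3,4,5,7,\dots$ for $n=2,3,4,5,6,\dots$

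### C. Action through next-to-next-to-leading order

Equations (7) and (10) give, through fourth order in the field,

$$
J|\sigma|^2=4|s|^2\left(1-h^2-3|s|^2\right),\qquad J\,{\rm Re}\,\sigma^3=8\,{\rm Im}\,s^3-48\,h\,{\rm Re}\,s^3 .\tag{21}
$$

We also need $\mathcal L_\nabla$ through order $\epsilon^4$. For any invariant $f$, integration by parts in $x$ gives $\int\nabla f=-i\int f\,\nabla\gamma$. Moreover $\int\nabla_0f=0$, since (12) is divergence free. Terms linear in (14) thus reduce to products of at least two invariants.

At order $\epsilon^4$ this leaves terms quadratic in $\varphi$ with six derivatives. The symmetries allow $(\partial_a\dot\varphi)^2$, $(\partial_a\partial^2\varphi)^2$ and ${\rm Re}(\partial_z^3\varphi)^2$. The first can be traded for the second by adding a multiple of $\partial^2\varphi$ to $\varphi$, which changes nothing else at this order.

The Lagrangian is therefore $\mathcal L_2+\mathcal L_3+\mathcal L_4+O(\epsilon^5)$, with

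$$
\mathcal L_2\simeq\frac\chi2\dot\varphi^2-\frac{\Theta^2G}{2}(\partial^2\varphi)^2,\tag{22}
$$

$$
\mathcal L_3\simeq-\frac{\chi'}{6}\dot\varphi^3+\frac{\Theta^2G'}{2}\,\dot\varphi\,(\partial^2\varphi)^2-8K\,{\rm Im}\,s^3,\tag{23}
$$

$$
\begin{aligned}
\mathcal L_4\simeq{}&\frac{\chi''}{24}\dot\varphi^4-4G''\dot\varphi^2|s|^2+8K'\dot\varphi\,{\rm Im}\,s^3-16M|s|^4\\
&+\frac\chi2\dot\varphi^2\left(h^2-|s|^2\right)+8G|s|^2\left(h^2+3|s|^2\right)+48K\,h\,{\rm Re}\,s^3\\
&-\frac{\Theta^3G}{2}\left[d_0(\partial_a\partial^2\varphi)^2+64\,d_6\,{\rm Re}(\partial_z^3\varphi)^2\right].
\end{aligned}\tag{24}
$$

The first line of (24) contains the four new quartic couplings. The second line is fixed by the lower orders through the broken symmetries. The last line corrects the dispersion relation to

$$
\omega_k^2=c^2|k|^4\left[1+(d_0+d_6\cos6\theta_k)\,\Theta|k|^2+\dots\right],\qquad c=\Theta\sqrt{G/\chi},\tag{25}
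$$

where $\theta_k$ is measured from a lattice vector.

### D. Weakly interacting gas in the lowest Landau level

Consider LLL bosons with the interaction $\frac g2\int|\psi|^4$ at large filling factor $\nu=2\pi\Theta n_0$, and measure $\mu$ from the LLL energy. Each Bravais lattice with cell area $2\pi\Theta$ gives a mean-field state of energy density $g\beta n_0^2/2$, where $\beta$ is the Abrikosov ratio of that lattice [17].

Let $\lambda$ run over the triangular lattice, written as complex numbers. By (11), the strained lattice consists of the points $(\lambda+\sigma\bar\lambda)/\sqrt{1-|\sigma|^2}$. A Legendre transformation then gives

$$
\boxed{\,\mathcal P(\mu,\sigma)=\frac{\mu^2}{2g\,\beta(\sigma)},\qquad\beta(\sigma)=\sum_\lambda\exp\left[-\frac{|\lambda+\sigma\bar\lambda|^2}{2\Theta(1-|\sigma|^2)}\right]}\tag{26}
$$

Inserted into (18), this determines the leading vertex with any number of legs.

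Set $r=|\lambda|^2/2\Theta$. Expanding and using the sixfold symmetry, we find $\beta=\beta_0+\beta_2|\sigma|^2+\beta_3{\rm Re}\,\sigma^3+\beta_4|\sigma|^4+\dots$, with

$$
\begin{aligned}
\beta_0&=\sum e^{-r}\approx1.1596,&\beta_2&=\sum(r^2-2r)e^{-r}\approx0.9530,\\
\beta_3&=-\tfrac13\sum r^3\cos6\theta_\lambda\,e^{-r}\approx-2.4923,\quad&\beta_4&=\sum\left(\tfrac14r^4-2r^3+4r^2-2r\right)e^{-r}\approx-0.9114 .
\end{aligned}\tag{27}
$$

The origin and three shells suffice for these digits. The shells have six points each, with $r=\frac{2\pi}{\sqrt3}\times(1,3,4)$ and $\cos6\theta_\lambda=(1,-1,1)$. The couplings are

$$
P=\frac{\mu^2}{2g\beta_0},\quad G=\frac{\beta_2}{2\beta_0}P,\quad K=\frac{\beta_3}{\beta_0}P,\quad M=\left(\frac{\beta_4}{\beta_0}-\frac{\beta_2^2}{\beta_0^2}\right)P,\quad d_0=-\frac34,\quad d_6=-\frac{\beta_3}{4\beta_2}.\tag{28}
$$

The last two follow from the Bogoliubov spectrum (A5). The stiffness $c=\frac12\Theta\mu\sqrt{\beta_2/\beta_0}\approx0.5256\,\Theta gn_0$ agrees with Refs. [5,12].

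## V. Width of the Tkachenko mode

### A. Three-phonon amplitude

For three incoming plane waves with $\sum k_j=0$ and $\sum\omega_j=0$, the vertex that follows from (23) is

$$
\mathcal M=-i\chi'\omega_1\omega_2\omega_3-i\Theta^2G'\sum_{\rm cyc}\omega_1|k_2|^2|k_3|^2+\tfrac34K\Theta^3\,{\rm Im}(k_1k_2k_3)^2 .\tag{29}
$$

For the decay $k\to p+q$ we set $(k_1,k_2,k_3)=(k,-p,-q)$ and $(\omega_1,\omega_2,\omega_3)=(\omega_k,-\omega_p,-\omega_q)$. With $\omega_k=c|k|^2$, energy conservation makes $p$ and $q$ perpendicular, and

$$
\sum_{\rm cyc}\omega_1|k_2|^2|k_3|^2=-\frac{\omega_1\omega_2\omega_3}{c^2},\qquad{\rm Im}(k_1k_2k_3)^2=-\frac{\omega_1\omega_2\omega_3}{c^3}\sin(2\theta_k+4\theta_p).\tag{30}
$$

Hence $\mathcal M=2i\chi\,\omega_k\omega_p\omega_q[\Lambda+i\eta\sin(2\theta_k+4\theta_p)]$, with $\Lambda$ and $\eta$ defined below. In an area $\mathcal A$ each leg is normalized by $(2\chi\omega\mathcal A)^{-1/2}$, so the squared matrix element is

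$$
|V|^2=\frac{\omega_k\omega_p\omega_q}{2\chi\mathcal A}\left[\Lambda^2+\eta^2\sin^2(2\theta_k+4\theta_p)\right],\tag{31}
$$

$$
\Lambda=\frac{d\ln c}{d\mu},\qquad\eta=\frac{3K}{8G}\sqrt{\frac\chi G}.\tag{32}
$$

The three cubic couplings enter only through these two thermodynamic quantities.

### B. Zero temperature

The golden rule reads $\Gamma=\pi\sum_p|V|^2\delta(\omega_k-\omega_p-\omega_q)$, including the factor $1/2$ for identical final quanta. The resonance condition is solved by the circle $p=\frac k2(1+e^{i\vartheta})$ with $|\vartheta|<\pi$. On it, $d^2p\,\delta(\omega_k-\omega_p-\omega_q)=d\vartheta/4c$, $\theta_p=\theta_k+\vartheta/2$ and $\omega_p\omega_q=\frac14\omega_k^2\sin^2\vartheta$. Therefore

$$
\Gamma=\frac{\omega_k^3}{128\pi\chi c}\int_{-\pi}^{\pi}d\vartheta\,\sin^2\vartheta\left[\Lambda^2+\eta^2\sin^2(6\theta_k+2\vartheta)\right]=\frac{\Lambda^2+\eta^2/2}{128\,\chi c}\,\omega_k^3 .\tag{33}
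$$

The dependence on $\theta_k$ drops out because $\cos(12\theta_k+4\vartheta)$ is orthogonal to $\sin^2\vartheta$. By Sec. III E, Eq. (33) holds for any boson mass.

For the LLL gas, Eq. (28) gives

$$
\Lambda=\frac1\mu,\qquad \eta=\frac{3\beta_3}{2\beta_2\,\mu}\sqrt{\frac{\beta_0}{\beta_2}}\approx-\frac{4.327}{\mu},\qquad \chi c=\frac{\nu}{4\pi}\sqrt{\frac{\beta_2}{\beta_0}} .
$$

To leading order in $1/\nu$ and $\omega/\mu$,

$$
\boxed{\,\Gamma=\frac{\pi}{32}\sqrt{\frac{\beta_0}{\beta_2}}\left(1+\frac{9\beta_0\beta_3^2}{8\beta_2^3}\right)\frac{\omega^3}{\nu\mu^2}\approx1.12\,\frac{\omega^3}{\nu\mu^2}\,}\tag{34}
$$

### C. Low temperature

Consider the collisionless window identified in Ref. [9], where $\omega\ll T\ll\mu$ and $\omega$ exceeds the width of a thermal quantum. The dominant process is absorption of the mode $k$ by a thermal quantum $p$. With the Bose function $f$, its rate is

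$$
\Gamma_L=2\pi\sum_p|V|^2\,[f(\omega_p)-f(\omega_p+\omega)]\,\delta(2c\,\mathbf k\cdot\mathbf p).
$$

The momentum $p$ is perpendicular to $k$ and much larger, so the angular factor in (31) tends to $\sin^26\theta_k$. The remaining integral is $\int_{-\infty}^\infty dp\,\omega_p^2[-f'(\omega_p)]=\frac{3\sqrt\pi}{4}\zeta(\frac32)\,T^{3/2}/\sqrt c$. We obtain

$$
\Gamma_L=\frac{3\,\zeta(3/2)}{32\sqrt\pi\,\chi c}\left(\Lambda^2+\eta^2\sin^26\theta_k\right)(\omega T)^{3/2}.\tag{35}
$$

Stimulated decay is of order $T\omega^2$ and is smaller by a factor $\sqrt{\omega/T}$. For the LLL gas, $\Gamma_L\approx1.92\,(1+18.7\sin^26\theta_k)(\omega T)^{3/2}/(\nu\mu^2)$. The thermal width thus varies with direction by a factor of about twenty.

### D. Comparison with the microscopic theory

In the Appendix we compute the same amplitude from the LLL Hamiltonian, without using the effective theory. In units $\Theta=\mu=1$, the on-shell vertex for unnormalized Bogoliubov modes is

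$$
\mathcal T=2\,\omega_1\omega_2\omega_3-\frac{3i\beta_3}{8\beta_0}\,{\rm Im}(k_1k_2k_3)^2+O(k^8).\tag{36}
$$

For $N$ bosons, $|V|^2=|\mathcal T|^2/(8N\omega_k\omega_p\omega_q)$ at leading order. In these units $\chi\mathcal A=N$, $\Lambda=1$ and $\eta=3\beta_3/(16\beta_0c^3)$. Using (30), we see that (36) reproduces (31), including the normalization and the relative phase of the two terms in $\mathcal M$.

The calculation also shows where the linear law comes from. The vertex depends on momentum both through the Bogoliubov coefficients and through the overlap integrals of the Bloch functions. If the overlaps are replaced by their values at zero momentum, one finds $\mathcal T=-c\,(|k|^4-|p|^4-|q|^4)+O(k^6)$. This is the momentum dependence of Eqs. (29) and (30) of Ref. [12], and it leads to $\Gamma\propto\omega$. However, the Gaussian form factor in the overlaps contributes at the same order $k^4$ and cancels this term exactly, as shown in Eq. (A9).

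## VI. Discussion and outlook

We have solved the inverse Higgs constraints of the vortex crystal exactly and obtained the gapless action to all orders. The closed form (18) replaces the iterative expansion of Ref. [10] and the infinite series of Ref. [9]. The agreement between the finite-mass and LLL theories, observed at cubic order in Ref. [10], holds at every order.

The July 2025 preprint version of Ref. [10] lists $\dot\varphi(\partial_a\partial_b\varphi)^2$ as a cubic interaction missing from Ref. [9]. By Eq. (20), for regular fields it differs from $\dot\varphi(\partial^2\varphi)^2$ by a total derivative. There are three cubic couplings, as in Ref. [9], and Eq. (23) expresses them through the equation of state.

The scalings $\omega^3$ and $(\omega T)^{3/2}$ were predicted in Ref. [9]. Here we have obtained their coefficients and angular dependence, and have derived the underlying amplitude microscopically. Reference [9] expected the zero-temperature width to depend on direction. At leading order it does not, although the thermal width does. The spectrum of Ref. [12] is confirmed, but its damping rates, including the momentum-independent thermal rate, rest on the term that cancels.

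Our treatment has some limits. The all-order statements concern formal series and strictly invariant Lagrangians, and we have not classified Wess–Zumino terms. The numerical coefficients receive corrections in $1/\nu$ and from Landau level mixing. The hydrodynamic regime at the lowest frequencies requires a kinetic theory, for which (31) provides the collision kernel. Equation (24) supplies the contact terms needed for two-phonon scattering, and it would be interesting to use it to study the one-loop renormalization of the theory.

## Appendix: Three-phonon vertex in Bogoliubov theory

We set $\Theta=1$ and measure energies in units of $\mu=g\beta_0n_0$. Momenta are complex numbers, and $p\times q={\rm Im}(\bar pq)$. We use the standard magnetic Bloch basis [12,18]. The softness of the static vertices in this basis is known from Ginzburg–Landau theory [19]. The decay amplitude also requires the frequency-dependent part.

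### 1. Overlap integrals

Let $\psi_0$ be the triangular LLL state with unit mean density, and let $\psi_k=e^{i\mathbf k\cdot\hat{\mathbf R}}\psi_0$. The guiding centers obey $[\hat R_1,\hat R_2]=i$, which corresponds to the sense of rotation in (1). The Hamiltonian is

$$
H=\frac{g}{2\mathcal A}\sum I(k_1,k_2;k_3,k_4)\,a_{k_1}^\dagger a_{k_2}^\dagger a_{k_3}a_{k_4},
$$

where $I$ is the spatial average of $\bar\psi_{k_1}\bar\psi_{k_2}\psi_{k_3}\psi_{k_4}$. For small momenta it vanishes unless $k_1+k_2=k_3+k_4$.

Set $p=k_1-k_3$ and $q=k_1-k_4$. The reciprocal lattice vectors are $i\lambda$, so $\bar\psi_{k_1}\psi_{k_3}$ and $\bar\psi_{k_2}\psi_{k_4}$ have Fourier components at $\mp(p+i\lambda)$. These components follow from two rules. Within the LLL, $e^{i\mathbf k\cdot\mathbf x}$ acts as $e^{-|k|^2/4}e^{i\mathbf k\cdot\hat{\mathbf R}}$. Also, $e^{i\mathbf k\cdot\hat{\mathbf R}}e^{i\mathbf k'\cdot\hat{\mathbf R}}=e^{-ik\times k'/2}e^{i(\mathbf k+\mathbf k')\cdot\hat{\mathbf R}}$. The eigenvalues of opposite lattice translations on $\psi_0$ cancel, and we get

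$$
I=\sum_\lambda e^{-|p+i\lambda|^2/2-i(i\lambda+p/2)\times q}=e^{-(|\rho|^2+|\rho'|^2)/8}\;e^{-\rho\rho'/4}\sum_\lambda e^{-|\lambda|^2/2+i(\bar\lambda\rho-\lambda\rho')/2},\tag{A1}
$$

where $\rho=k_1-k_2$ and $\rho'=\bar k_4-\bar k_3$.

Bose symmetry makes $I$ even in $\rho$ and in $\rho'$ separately. Sixfold symmetry allows $\rho^j\rho'^l$ only if $j-l$ is a multiple of six. Expanding (A1) and comparing the remaining coefficients with (27) gives

$$
\frac{I}{\beta_0}=e^{-(|\rho|^2+|\rho'|^2)/8}\left[1+f_2\,\rho^2\rho'^2+f_6(\rho^6+\rho'^6)+O(k^8)\right],\qquad f_2=\frac1{32}+\frac{c^2}{4},\quad f_6=\frac{\beta_3}{1920\beta_0},\tag{A2}
$$

where $c^2=\beta_2/4\beta_0$.

### 2. Normal modes

Replace $a_0$ by $\sqrt N$ and write $\kappa=|k|^2$. The quadratic Hamiltonian is $\sum_k[A_ka_k^\dagger a_k+\frac12(B_ka_k^\dagger a_{-k}^\dagger+{\rm h.c.})]$. Up to terms of order $k^8$,

$$
\begin{aligned}
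A_k&=\frac{2I(k,0;k,0)}{\beta_0}-1=2e^{-\kappa/4}\left(1+f_2\kappa^2+2f_6\,{\rm Re}\,k^6\right)-1,\\
B_k&=\frac{I(k,-k;0,0)}{\beta_0}=e^{-\kappa/2}\left(1+64f_6k^6\right).
\end{aligned}\tag{A3}
$$

Write $B_k=|B_k|e^{i\delta}$, so that $\delta=64f_6\,{\rm Im}\,k^6+O(k^8)$. A mode of frequency $\omega$, of either sign, has $\omega^2=A^2-|B|^2$. Its amplitudes in $a_k$ and $a_{-k}^\dagger$ are

$$
\mathsf u=(1+\tau)e^{i\delta/2},\qquad\mathsf v=-(1-\tau)e^{-i\delta/2},\qquad\tau=\frac{\omega}{A+|B|}=\frac\omega2\left[1+\frac\kappa2+\left(\frac5{32}-f_2\right)\kappa^2+\dots\right].\tag{A4}
$$

Its norm is $|\mathsf u|^2-|\mathsf v|^2=4\tau\approx2\omega$.

From (A3), $A+|B|=2-\kappa+\dots$ and $A-|B|=\frac{c^2}{2}\kappa^2(1-\frac\kappa4)-60f_6\kappa^3\cos6\theta_k+\dots$. Hence

$$
\omega^2=c^2\kappa^2\left[1-\left(\frac34+\frac{\beta_3}{4\beta_2}\cos6\theta_k\right)\kappa+O(\kappa^2)\right],\tag{A5}
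$$

which fixes $d_0$ and $d_6$.

### 3. Cubic vertex

The cubic Hamiltonian is $N^{-1/2}\sum_{p,q}[Y(p,q)\,a_p^\dagger a_q^\dagger a_{p+q}+{\rm h.c.}]$, with $Y(p,q)=I(p,q;p+q,0)/\beta_0$. Take three incoming modes with $\sum k_j=0$. Their exact Bogoliubov frequencies obey $\sum\omega_j=0$. The matrix element is $V=\mathcal T/(N\prod_j4|\tau_j|)^{1/2}$ up to a phase, where

$$
\mathcal T=2\sum_{\rm cyc}\left[Y(k_1,k_2)\,\mathsf v_1\mathsf v_2\mathsf u_3+\bar Y(k_1,k_2)\,\mathsf u_1\mathsf u_2\mathsf v_3\right].
$$

Define $Y_3=Y(k_1,k_2)\,e^{i(\delta_3-\delta_1-\delta_2)/2}$, and $Y_1$, $Y_2$ cyclically. Inserting (A4) gives the exact expression

$$
\frac{\mathcal T}{4}=\sum_{\rm cyc}\Big[(\tau_3-\tau_1-\tau_2+\tau_1\tau_2\tau_3)\,{\rm Re}\,Y_3+i\,(1+\tau_1\tau_2-\tau_1\tau_3-\tau_2\tau_3)\,{\rm Im}\,Y_3\Big].\tag{A6}
$$

Let $\Delta=k_1\times k_2$, which is invariant under cyclic permutations. By (A2),

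$$
Y(k_1,k_2)=e^{-(\kappa_1+\kappa_2)/4}\left[1+f_2(\kappa_1-\kappa_2-2i\Delta)^2+f_6\left((k_1-k_2)^6+\bar k_3^6\right)+O(k^8)\right].\tag{A7}
$$

*Imaginary part.* Since ${\rm Im}\,Y_3=O(k^4)$ and $\tau=O(k^2)$, its prefactor in (A6) can be set to one. The terms proportional to $f_2$ are $-4f_2\Delta(\kappa_1-\kappa_2)[1-\frac14(\kappa_1+\kappa_2)]$, and their cyclic sum vanishes. The terms proportional to $f_6$, including the phases $\delta_j$, sum to

$$
f_6\,{\rm Im}\Big[\sum_{\rm cyc}(k_1-k_2)^6-33\sum_jk_j^6\Big]=-180f_6\,{\rm Im}(k_1k_2k_3)^2 .\tag{A8}
$$

To check this identity, note that symmetric sextic polynomials on $\sum k_j=0$ form a two-dimensional space. It therefore suffices to test $(1,-1,0)$ and $(1,1,-2)$. Multiplying (A8) by $4i$ gives the second term of (36).

*Real part.* The real part of (A6) is $\sum_{\rm cyc}\tau_3\,{\rm Re}(Y_3-Y_1-Y_2)+3\tau_1\tau_2\tau_3+O(k^8)$. With $E=\kappa_1\kappa_2-\kappa_3(\kappa_1+\kappa_2)$, Eq. (A7) gives

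$$
{\rm Re}(Y_3-Y_1-Y_2)=-1+\frac{\kappa_3}{2}+\frac{E-\kappa_3^2}{16}-2f_2\left(E+\kappa_3^2-2\Delta^2\right)+O(k^6).
$$

When we multiply by $\tau_3$, the term $\kappa_3/2$ from the overlaps cancels against the term $\kappa_3/2$ in (A4):

$$
\tau_3\,{\rm Re}(Y_3-Y_1-Y_2)=\frac{\omega_3}{2}\left[-1+\Sigma-\frac{c^2}{4}\left(\kappa_3^2+4\kappa_1\kappa_2\right)\right]+O(k^8).\tag{A9}
$$

Here $\Sigma=4f_2\Delta^2+\frac{c^2}{2}(\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1)$ is symmetric in the three legs.

The terms $-1+\Sigma$ drop out of the cyclic sum because $\sum\omega_j=0$. The rest is already of order $k^6$, so we may use $c\kappa_j=|\omega_j|$ in it. Then $c^2\sum\omega_j\kappa_j^2=\sum\omega_j^3=3\omega_1\omega_2\omega_3$, and by (30), $c^2\sum_{\rm cyc}\omega_3\kappa_1\kappa_2=-\omega_1\omega_2\omega_3$. The cyclic sum of (A9) is therefore $\frac18\omega_1\omega_2\omega_3$. Adding $3\tau_1\tau_2\tau_3=\frac38\omega_1\omega_2\omega_3$ and multiplying by four gives the first term of (36).

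If instead all $Y_j$ are set to one, (A6) reduces to $\mathcal T=-4\sum\tau_j+O(k^6)=-\sum\omega_j\kappa_j+O(k^6)$. This is the uncancelled expression quoted in Sec. V D.

*Remainder.* The normalization of $V$ is singular when a final momentum tends to zero, so we check that the remainder in (36) is harmless there. At $k_2=0$ all $Y_j$ are real, $Y_1=Y_3$, $\tau_2=0$ and $\tau_3=-\tau_1$. The exact vertex (A6) then vanishes. The remainder is differentiable along the resonance curve, so it vanishes at least linearly at these points. It therefore changes $\Gamma$ only at relative order $k^2$.
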